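\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\hdr}{H^1_{\mathrm{dR}}}
\newcommand{\mon}{\mathbf{m}}
\newcommand{\Pich}{\widehat{\operatorname{Pic}}}
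\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\title[Coleman--Gross and N\'eron functions in arbitrary genus]{Coleman--Gross Heights and $p$-adic N\'eron Functions on Jacobians of Arbitrary Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G50, 14G40. Secondary: 14H42, 14H60, 11S80.}

\begin{document}

\begin{abstract}
Bianchi, Kaya and M\"uller proved that, on the Jacobian of an odd degree genus~$2$ curve, the $p$-adic N\'eron function of $2\Theta$ is a local Coleman--Gross self-pairing. We extend their theorem to every curve of positive genus. We need no rational point, no hypothesis on the reduction, and no isotropy of the splitting of the Hodge filtration. The identity includes the additive constant, extends to the points of the theta divisor, and also holds for real-valued heights at all places. The tangent vectors in the self-pairing are prescribed by an explicit determinant that does not depend on the place, and we show that a fixed choice of tangent vectors works only in genus at most~$2$. We also write the N\'eron function of any divisor on any abelian variety in terms of local Coleman--Gross pairings.
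\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

A $p$-adic height on the Jacobian $J$ of a curve $C$ over a number field $F$ can be built on the curve, following Coleman--Gross~\cite{CG89}, or on the abelian variety, following Mazur--Tate~\cite{MT83}. Both constructions depend on a continuous id\`ele class character $\chi=(\chi_v)_v\colon\mathbb{A}_F^\times/F^\times\to\Q_p$. Where $\chi_v$ is ramified they need a further choice, which we take to be a subspace $W_v\subset\hdr(C/F_v)$ complementary to the holomorphic forms. The resulting global heights agree~\cite{BMS}. For computations, and for the quadratic Chabauty method~\cite{BBM16}, one wants to compare the local terms as well.

Bianchi, Kaya and M\"uller~\cite{BKM} attach a $p$-adic N\'eron function $\lambda_{X,v}$ to each divisor $X$ on an abelian variety. Their main theorem concerns a curve $y^2=b(x)$ with $b$ monic of degree~$5$, the divisor $X=2\Theta$, and subspaces $W_v$ that are isotropic for the cup product. It states that
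\begin{equation}\label{E:BKM}
\lambda_{X,v}([P-Q])=h_{v,t}(P-Q,P-Q)\qquad\text{if }[P-Q]\notin\supp(\Theta).
\end{equation}
Here $h_{v,t}$ is the local Coleman--Gross pairing, extended to divisors with common support by means of the tangent vectors $t$ dual to $dx/2y$. Kang~\cite{Kan26} recently obtained a version with a correction term for odd degree hyperelliptic curves of any genus, at the places where $\chi_v$ is unramified. We remove the restrictions on the curve, the place, the subspace and the point.

Let $C/F$ be any smooth projective geometrically connected curve of genus $g\ge1$. There may be no theta divisor over $F$, so we proceed as follows. Let $E$ be a vector bundle of rank~$2$ on $C$ with an isomorphism $\det E\simeq\Omega_C$, such that $H^0(E\otimes L)=0$ for a general line bundle $L$ of degree~$0$. The classes $[L]$ with $H^0(E\otimes L)\ne0$ then form a divisor $X$ on $J$, the \emph{theta divisor of $E$}. Every curve carries such a bundle over $F$ (Lemma~\ref{L:exist}). If $\Theta$ is the theta divisor with respect to a point $P_0\in C(F)$, then $X=\Theta+[-1]^*\Theta$ arises in this way.

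Fix a rigidification of $\cO(X)$. This fixes the additive constant in $\lambda_{X,v}$ for all $v$. Let $D$ be a divisor of degree~$0$ with $[D]\notin\supp(X)$, and let $t$ be a choice of nonzero tangent vectors at its points. In Section~\ref{S:theta} we define a nonzero determinant $\delta(D,t)$ by linear algebra on Riemann--Roch spaces. It does not involve $v$, $\chi$ or $W_v$. The \emph{local Coleman--Gross height function} is
\begin{equation}\label{E:defCG}
\lambda_v^{\CG}([D]):=h_{v,t}(D,D)-\chi_v(\delta(D,t)).
\end{equation}
If $D\neq0$, we can rescale one tangent vector to get $\delta(D,t)=\pm1$. Then $\lambda_v^{\CG}([D])$ is a self-pairing, as in~\eqref{E:BKM}.

\begin{thm}\label{T:main}
Let $C/F$ be a curve of genus $g\ge1$ and let $X$ be as above. Let $v$ be a finite place of $F$. If $\chi_v$ is ramified, let $W_v$ be any complementary subspace, isotropic or not. Then \eqref{E:defCG} depends only on $[D]$, and
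\[
\lambda_v^{\CG}=\lambda_{X,v}\qquad\text{on }J(\overline{F}_v)\setminus\supp(X).
\]
The same holds for real-valued heights at every place $v$, archimedean or not, with $\log|\cdot|_v$ in place of $\chi_v$.
\end{thm}

This is a consequence of Theorem~\ref{T:iso}, which holds at every point of $J$. On $X$ itself it computes the constant term of $\lambda_{X,v}$; see Corollary~\ref{C:ontheta}.

For example, let $X=\Theta+[-1]^*\Theta$ and $D=P_1+\dots+P_g-gP_0$ with distinct $P_j$. Let $(\omega_i)$ be a basis of $H^0(\Omega_C)$ and $(f_i)$ a basis of $H^0(\cO((2g-1)P_0))$, both in echelon form at $P_0$. For the natural rigidification, the theorem reads
\[
\lambda_{X,v}([D])=h_{v,t}(D,D)-\chi_v\bigl(\det(\omega_i(t_{P_j}))\cdot\det(f_i(P_j))\bigr);
\]
see Corollary~\ref{C:pointed}. We also prove \eqref{E:BKM} as it stands for all curves of genus $1$ or $2$ (Corollary~\ref{C:low}). For $g\ge3$, no formula of that shape holds with a fixed section of the tangent bundle (Proposition~\ref{P:sharp}).

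The proofs in~\cite{BKM} use reduction graphs at unramified places and sigma functions at ramified places. Our argument uses neither, and it goes as follows. The determinant of cohomology lets us transport the rigidification to a vector $e_{D,t}$ in the fibre of $\cO(X)$ at $[D]$. We evaluate the canonical metric on $e_{D,t}$ and add $h_{v,t}(D,D)$. The result is additive in $D$, by a computation on the Poincar\'e bundle. It takes the same value on $P-Q$ and $Q-P$, by a symmetry of $C\times C$. Hence it is zero.

In Section~\ref{S:AV} we leave Jacobians and theta divisors. Theorem~\ref{T:AV} expresses the N\'eron function of an arbitrary divisor on an arbitrary abelian variety $A$ through local Coleman--Gross pairings on any curve that generates $A$.

\subsection{Hyperelliptic curves}
Let $C$ be given by $y^2=b(x)$ with $b$ monic of degree $2g+1$, and let $D$ be a reduced divisor with separable Mumford polynomial $u$. The correction term is then $\chi_v(\operatorname{disc}u)$, and $\lambda_{2\Theta,v}$ has the normalisation given by the division polynomial $\phi_2$, as in~\cite{BKM}. Corollary~\ref{C:hyp} gives the formula at all points of $J$ and all places. It covers the ramified places, which are not treated in~\cite{Kan26}, and supplies the archimedean comparison conjectured there. It also identifies the function $h_{v,t}(P-\infty,P-\infty)$ of~\cite{BBM16} with a constant term of $\lambda_{2\Theta,v}$.

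\subsection{Previous comparison results}
For elliptic curves, the ramified case is due to Balakrishnan--Besser~\cite{BB15}. Pairings of divisors with \emph{disjoint} support were compared with functions on the Jacobian by Colmez~\cite{Col98}, Bianchi~\cite{Bia23} and Besser--M\"uller--Srinivasan~\cite[\S6]{BMS}. Proposition~\ref{P:curve} is a version of this comparison for a morphism from a curve to any abelian variety.

Relating the theta bundle to intersection pairings through the determinant of cohomology is an idea of Faltings~\cite{Fal84}, Moret-Bailly~\cite{MB85} and Deligne~\cite{Del87}. The real-valued case of Theorem~\ref{T:iso} should be seen as a pointwise form of their isometries. Besser~\cite{Bes05} constructs a $p$-adic Faltings volume for isotropic subspaces, and Kang uses the determinant of cohomology to pull back the theta bundle to $C^g$. Theta divisors of rank~$2$ bundles are classical~\cite{Bea88}. The determinants in Section~\ref{S:expl} are algebraic counterparts of those in Fay's identities~\cite{Fay73}.

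\subsection{Notation}
We fix a place $v$ and write $K=F_v$. We treat three cases together:
\begin{itemize}
\item[(R)] $v$ is arbitrary, $\chi_v=\log|\cdot|_v$ and $R=\R$;
\item[(U)] $v$ is finite, $\chi_v$ is unramified and $R=\Q_p$;
\item[(P)] $v\mid p$, $\chi_v$ is ramified and $R=\Q_p$.
\end{itemize}
In case (P) we write $\chi_v=\tr_v\circ\log_v$, with $\tr_v\colon K\to\Q_p$ linear and $\log_v$ a branch of the logarithm, as in~\cite[\S1.3]{BKM}.

Unless we say otherwise, points, divisors, bundles and morphisms are taken over $\Kb$. Quantities computed over a finite extension $K'/K$ are divided by $[K':K]$. In this way $\chi_v$ and $\tr_v$ extend, through the norm and the trace, to maps $\chi\colon\Kb^\times\to R$ and $\tr\colon\Kb\to\Q_p$. From now on we drop the index $v$. Continuity and limits refer to $K'$-points, for each finite $K'/K$. Since $\chi(-1)=0$, we need determinants only up to sign. Translation by $b$ is denoted by $\tau_b$.

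\section{Coleman--Gross heights}\label{S:CG}

We recall the local pairing $h(D,G)\in R$ of divisors $D,G\in\Div^0(C)$ with disjoint support; see~\cite[\S3]{BKM}. In case (R) it is N\'eron's pairing~\cite{Ner65,Gro86}, with the sign fixed by~\eqref{E:princ} below. At a finite place, the pairings of cases (R) and (U) are multiples of the same $\Q$-valued intersection pairing.

In case (P), let $\Psi$ be the homomorphism of~\cite[Proposition~2.5]{CG89} from differentials of the third kind to $\hdr(C)$. It is the identity on holomorphic forms and vanishes on the forms $df/f$. Given a complementary subspace $W_C$, there is a unique form $\omega_D$ of the third kind with residue divisor $D$ and $\Psi(\omega_D)\in W_C$. One sets $h(D,G)=\tr\int_G\omega_D$, using the Vologodsky integral.

In all cases $h$ is biadditive and satisfies
\begin{equation}\label{E:princ}
h(\dv f,G)=\chi(f(G)).
\end{equation}
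In case (P) it is symmetric if and only if $W_C$ is isotropic~\cite[Proposition~3.4]{BKM}.

Let $t=(t_P)_P$ be a nowhere vanishing set-theoretic section of the tangent bundle, and let $z_P$ be a local parameter at $P$ with $dz_P(t_P)=1$. Let $D$ and $G=\sum n_PP$ be arbitrary divisors of degree~$0$. Following~\cite{Gro86,BB15}, choose $f$ such that $D+\dv f$ is disjoint from $G$, and set
\begin{equation}\label{E:ht}
h_t(D,G):=h(D+\dv f,G)-\sum_Pn_P\,\chi\bigl((f/z_P^{\ord_Pf})(P)\bigr).
\end{equation}
By~\eqref{E:princ} and the biadditivity of $h$, this is independent of $f$ and biadditive. Symmetry of $h$ is not needed for this.

We will use the following property of $\Psi$.

\begin{lem}[{Besser, \cite[\S3]{Bes05}}]\label{L:Bes}
Let $(\nu_y)_{y\in T}$ be an algebraic family of differentials of the third kind on $C$, over a smooth variety $T$, with polar divisor \'etale over $T$. Let $\partial$ be a vector field on $T$. Then $\partial\nu_y$ is of the second kind, $\Psi(\nu_y)$ is locally analytic in $y$, and $\partial\Psi(\nu_y)=[\partial\nu_y]$.
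\end{lem}

\begin{proof}
Let $\eta$ be of the second kind. It is shown in loc.\ cit.\ that the global double index $\langle\eta,\nu\rangle_{\mathrm{gl}}$ equals $[\eta]\cup\Psi(\nu)$ for $\nu$ of the third kind and $[\eta]\cup[\nu]$ for $\nu$ of the second kind. It is also shown that $\partial\nu_y$ is of the second kind and that $\langle\eta,\nu_y\rangle_{\mathrm{gl}}$ is locally analytic with derivative $\langle\eta,\partial\nu_y\rangle_{\mathrm{gl}}$. The lemma follows because the cup product is perfect.
\end{proof}

\section{$p$-adic N\'eron functions}\label{S:NF}

\subsection{Canonical metrics}\label{subsec:can}
A \emph{metric} on a line bundle $\cL$ over an irreducible projective variety $S$ will mean a continuous function $\mu\colon\cL^\times\to R$ on the nonzero vectors, with $\mu(cu)=\chi(c)+\mu(u)$. Call two metrised bundles equivalent if some isomorphism between them changes the metric by an additive constant. Since $S$ is projective, \emph{every} isomorphism between them then has this property. The equivalence classes form a group $\Pich(S)$, which we write additively. A continuous function $\varphi\colon S\to R$ gives the class of the trivial bundle with $\mu(1)=\varphi$. This class is zero exactly when $\varphi$ is constant.

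Let $A/K$ be an abelian variety. In case (P), fix a complementary subspace $W\subset\hdr(A/K)$. Every line bundle $\cL$ on $A$ has a \emph{canonical metric} $\mu_\cL$, unique up to a constant, whose class we denote by $\overline{\cL}$. If $s$ is a rational section with divisor $Z$, the N\'eron function of $Z$ is
\[
\lambda_Z=-\mu_\cL\circ s,
\]
so that $\lambda_{\dv f}=-\chi\circ f$ up to a constant. A rigidification $e\in\cL_0^\times$ fixes the constant through the condition $\mu_\cL(e)=0$.

In case (R), $\mu_\cL$ is the logarithm of an admissible metric. In case (U), it is $\chi(\pi_v)$ times the canonical valuation, where $\pi_v$ is a uniformiser~\cite[\S4.2]{BKM}. In both cases canonical metrics are preserved by tensor products and by pullback along homomorphisms and translations~\cite[Chapter~11, \S1]{Lan83}.

In case (P), $\mu_\cL=\tr\circ\log_\cL$, where $\log_\cL$ is the canonical log function of~\cite[\S4]{BMS}. We recall what we need from its construction; see also~\cite[\S4.4]{BKM}.
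\begin{enumerate}
\item[(a)] A log function $\ell$ on a line bundle over a smooth variety $S$ is a locally analytic function on the nonzero vectors, with $\ell(cu)=\log_v(c)+\ell(u)$. Those we use have a curvature form in $\Omega^1(S)\otimes\hdr(S)$, compatible with pullbacks and tensor products. Let $s$ be a frame on an affine open $V$, and let the curvature on $V$ be $\sum\omega_i\otimes[\eta_i]$ with $\eta_i$ closed. Then $d(\ell\circ s)-\sum\omega_i\int\eta_i$ is a regular algebraic $1$-form on $V$; see~\cite[\S2, \S4]{Bes05}.
\item[(b)] A log function on a symmetric bundle $\cL$ is \emph{good} if $[2]^*\cL\simeq\cL^{\otimes4}$ is an isometry up to a constant. A good log function is determined by its curvature up to a constant~\cite[Theorem~4.14]{BMS}.
\item[(c)] Let $(\omega_i)$ and $(\omega_i')$ be bases of $\Omega^1(A)$ and $\Omega^1(A^\vee)$. The Poincar\'e bundle $\cP$ on $A\times A^\vee$ is given the good log function whose curvature is the purely mixed form
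\[
\alpha=\sum_i\omega_i\otimes w_i'+\sum_i\omega_i'\otimes w_i,\qquad w_i\in\hdr(A),\quad w_i'\in\hdr(A^\vee),
\]
that corresponds to $W$, meaning that the $w_i$ span $W$; see~\cite[Proposition~6.13]{BMS}.
\item[(d)] Let $\phi_\cL(a)=[\tau_a^*\cL\otimes\cL^{-1}]$. For antisymmetric $\cL$, the function $\log_\cL$ is obtained by restriction from $\cP$. For symmetric $\cL$, it is the good log function with curvature $\frac12(\id,\phi_\cL)^*\alpha$. In general $2\log_\cL=\log_{\cL^+}+\log_{\cL^-}$, where $\cL^\pm=\cL\otimes[-1]^*\cL^{\pm1}$.
\end{enumerate}

\subsection{The Poincar\'e bundle}
In cases (R) and (U), give $\cP$ its canonical metric; in case (P), give it the trace of the log function in (c). For morphisms $f\colon S\to A$ and $k\colon S\to A^\vee$, write
\[
\langle f,k\rangle:=(f,k)^*\overline{\cP}\in\Pich(S).
\]
Inside these brackets, $x$ denotes the identity of $A$ and points denote constant maps. Let $c_\cL\in A^\vee$ be the class of $\cL^-$.

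\begin{lem}\label{L:P}
Let $\cL$ be a line bundle on $A$ and let $\phi=\phi_\cL$.
\begin{enumerate}
\item The class $\langle f,k\rangle$ is additive in $f$ and in $k$.
\item We have $2\overline{\cL}=\langle x,\phi x+c_\cL\rangle$.
\item There is a continuous antisymmetric function $\beta\colon A\times A\to R$ with $\beta(0,\cdot)=0$ such that $\langle f,\phi f'\rangle=\langle f',\phi f\rangle+\beta(f,f')$ for all $f,f'\colon S\to A$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) hold for the underlying bundles by the theorem of the cube. In cases (R) and (U) they therefore follow from functoriality.

Consider case (P). With $p_i$ the projections of $A\times A\times A^\vee$, the bundle
\[
(p_1+p_2,p_3)^*\cP\otimes(p_1,p_3)^*\cP^{-1}\otimes(p_2,p_3)^*\cP^{-1}
\]
is trivial. Its log function $\ell$ is good, because we pull back along homomorphisms. Its curvature vanishes, because $\alpha$ is purely mixed and $(p_1+p_2)^*=p_1^*+p_2^*$ on $\hdr$. By (a), $\ell(1)$ is a constant plus the integral $I$ from the origin of a global $1$-form, and $I$ is a homomorphism. Goodness says that $I\circ[2]-4I=-2I$ is constant, so $I=0$. This proves additivity in $f$, and additivity in $k$ is proved in the same way.

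The bundle $(\id,\phi)^*\cP\simeq\cL^+$ inherits a good log function with curvature $(\id,\phi)^*\alpha=\frac12(\id,\phi_{\cL^+})^*\alpha$. By (b) and (d) we get $\overline{\cL^+}=\langle x,\phi x\rangle$ and $\overline{\cL^-}=\langle x,c_\cL\rangle$. This gives (2).

For (3), in all cases, use $(\id\times\phi)^*\cP\simeq(p_1+p_2)^*\cL\otimes p_1^*\cL^{-1}\otimes p_2^*\cL^{-1}$. The exchange of the factors of $A\times A$ lifts to an involution $\kappa$ of this bundle. Put $\beta(a,b)=\mu(u)-\mu(\kappa u)$, where $u$ is a nonzero vector over $(a,b)$ and $\mu$ is the metric pulled back from $\cP$. Then $\beta$ is continuous and antisymmetric, and the stated identity holds. By (1) we have $\langle0,\phi x\rangle=\langle x,0\rangle=0$. So $\beta(0,\cdot)$ is constant, with value $\beta(0,0)=0$.
\end{proof}

\subsection{Restriction to curves}

\begin{prop}\label{P:curve}
Let $\gamma\colon C\to A$ be a morphism. In case \emph{(P)}, assume that $\gamma^*W\subset W_C$. Let $y\in A^\vee$, let $s$ be a nonzero rational section of $(\gamma,y)^*\cP$, and let $\mu$ be the metric pulled back from $\cP$. If $G=\sum n_PP\in\Div^0(C)$ is disjoint from $\dv s$, then
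\[
\sum_Pn_P\,\mu(s(P))=h(\dv s,G).
\]
\end{prop}

\begin{proof}
By~\eqref{E:princ} it suffices to treat one section $s$. In cases (R) and (U), take a section pulled back from $A$. The statement is then the functoriality of N\'eron's symbol for divisors algebraically equivalent to zero~\cite[Chapter~11, \S3]{Lan83}.

In case (P), let $\ell$ be the log function on $(\gamma\times\id)^*\cP$. Its restriction to $C\times\{y\}$ has curvature zero. By (a), $d(\ell\circ s')$ is regular for every local frame $s'$ on this curve. Hence $d(\ell\circ s)$ is of the third kind with residue divisor $\dv s$, and $\ell\circ s$ is its Vologodsky integral. The class
\[
\Phi(y):=\Psi(d(\ell\circ s))
\]
does not depend on $s$. It suffices to show that $\Phi(y)\in\gamma^*W$, since then $d(\ell\circ s)=\omega_{\dv s}$. The proof of Lemma~\ref{L:P}(1), which took place before applying $\tr$, shows that $\Phi$ is a homomorphism.

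Now let $s$ be a nonzero rational section of $(\gamma\times\id)^*\cP$. Represent $\gamma^*w_i$ by a form $\eta_i$ of the second kind on $C$, and $w_i'$ by a closed form $\eta_i'$ on an affine open $T\subset A^\vee$. By (a), on a dense affine open of $C\times T$ we have
\[
d(\ell\circ s)=\sum_i\gamma^*\omega_i\int\eta_i'+\sum_i\omega_i'\int\eta_i+\nu
\]
with $\nu$ algebraic. The restriction of this form to $C\times\{y\}$ is
\[
\zeta_y=\sum_i\Bigl(\int^y\eta_i'\Bigr)\gamma^*\omega_i+\nu_y .
\]
After shrinking $T$, Lemma~\ref{L:Bes} applies to $(\nu_y)$. As $\Psi$ is the identity on holomorphic forms, $\Phi(y)=\Psi(\zeta_y)$ is locally analytic on $T$, and $\partial\Phi=[\partial\zeta_y]$ for each invariant vector field $\partial$ on $A^\vee$. On the other hand,
\[
\partial(\ell\circ s)=\sum_i\omega_i'(\partial)\int\eta_i+\nu(\partial),
\]
where $\nu(\partial)$ is a rational function. Differentiating along $C$ gives
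\[
[\partial\zeta_y]=\sum_i\omega_i'(\partial)\,\gamma^*w_i\in\gamma^*W.
\]
So $\Phi$ is locally constant on $T$ modulo $\gamma^*W$. For every sufficiently large finite $K'/K$, the homomorphism $\Phi\bmod\gamma^*W$ therefore has open kernel in the compact group $A^\vee(K')$. Its target is torsion-free, so it vanishes.
\end{proof}

\section{Theta bundles}\label{S:theta}

This section is algebraic and does not involve the place $v$. Let $E$ be a vector bundle of rank~$2$ on $C$ with an isomorphism $\det E\simeq\Omega_C$. The wedge product and Serre duality identify $H^1(E(D))^\vee$ with $H^0(E(-D))$.

\subsection{The theta divisor of $E$}
For a coherent sheaf $\cF$ on $C$, put
\[
\cD(\cF):=\det H^0(\cF)^{-1}\otimes\det H^1(\cF).
\]
This line is multiplicative in short exact sequences, compatibly with filtrations. In flat families it forms a line bundle that commutes with base change~\cite{KM76}.

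If $\deg L=0$, then $E\otimes L$ has Euler characteristic~$0$, so the automorphisms of $L$ act trivially on $\cD(E\otimes L)$. Let $\cU$ be a universal bundle on $C\times J$. It follows that $\cN:=\cD(E\otimes\cU)$ is canonically independent of $\cU$, and that its fibre at $[L]$ is canonically $\cD(E\otimes L)$. In particular, $\cN$ descends to $F$ if $E$ is defined over $F$.

Locally on $J$, the cohomology of $E\otimes\cU$ is computed by a square matrix. Its determinant defines a section $\theta$ of $\cN$. This section vanishes at $[L]$ if $H^0(E\otimes L)\ne0$. Otherwise its value is $1\in\cD(E\otimes L)=\Kb$. If $\theta\ne0$, the \emph{theta divisor of $E$} is $X:=\dv\theta$, and $\cN=\cO(X)$.

Suppose that $E=M\oplus(\Omega_C\otimes M^{-1})$ with $\deg M=g-1$. Then $X=\Theta+[-1]^*\Theta$, where $\Theta$ is the theta divisor $\{[L]:H^0(M\otimes L)\neq0\}$; see~\cite[Chapter~IV]{ACGH85}. For every $E$ we have
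\begin{equation}\label{E:class}
\cN\simeq\cO(\Theta+[-1]^*\Theta).
\end{equation}
Indeed, $E$ is an extension of $\Omega_C\otimes\cA^{-1}$ by some line bundle $\cA$, so that
$\cN\simeq\cD(\cA\otimes\cU)\otimes\cD(\Omega_C\otimes\cA^{-1}\otimes\cU)$.
Replacing $\cA$ by $\cA(P)$ changes the two factors by mutually inverse bundles. So we may replace $\cA$ by $M$.

\begin{lem}\label{L:exist}
For every curve $C/F$ there is a bundle $E$ of rank $2$ over $F$ with $\det E\simeq\Omega_C$ and $H^0(E)=0$. In particular, $E$ has a theta divisor.
\end{lem}

\begin{proof}
Over $\overline F$, take $E_0=M\oplus(\Omega_C\otimes M^{-1})$ with $\deg M=g-1$ and $H^0(M)=0$. Let $H$ be an ample line bundle over $F$. For large $n$, the bundle $E_0\otimes H^n$ is globally generated, so it has a nowhere vanishing section. Thus $E_0$ is an extension of $\Omega_C\otimes H^n$ by $H^{-n}$. Such extensions form an affine space over $F$. Those without sections form a nonempty open subset, which has an $F$-point.
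\end{proof}

\subsection{Transport along a divisor}
Let $t$ and $z_P$ be as in Section~\ref{S:CG}. At each point $P$, choose a local frame $\epsilon_1,\epsilon_2$ of $E$ with $(\epsilon_1\wedge\epsilon_2)(t_P)=1$. For divisors $D\le N$ of any degree, the space $H^0(E(N)/E(D))$ has the basis
\[
z_P^{-j}\epsilon_1,\quad z_P^{-j}\epsilon_2\qquad(P\in C,\ \ \ord_PD<j\le\ord_PN).
\]
Its wedge $\vol_t(N/D)$ depends only on $t$, since other choices give a block triangular change of basis with diagonal blocks of determinant~$1$. Multiplication by $\vol_t(N/D)^{-1}$ is an isomorphism $\cD(E(D))\to\cD(E(N))$, and these isomorphisms are compatible with enlarging $N$. For arbitrary $D$ and $D'$, passing through some $N\geq D,D'$ therefore gives
\[
\rho_{D,D'}\colon\cD(E(D))\xrightarrow{\ \sim\ }\cD(E(D')),\qquad\rho_{D',D''}\circ\rho_{D,D'}=\pm\rho_{D,D''}.
\]

\begin{defn}\label{D:delta}
Fix a rigidification $e$ of $\cN$, that is, a generator of $\cN_0=\cD(E)$. For $D\in\Div^0(C)$ we set
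\[
e_{D,t}:=\rho_{0,D}(e)\in\cN_{[D]}^\times,\qquad\delta(D,t):=\theta([D])/e_{D,t}\in\Kb.
\]
\end{defn}

Multiplying $t_P$ by $c$ multiplies $z_P^{-j}\epsilon_1\wedge z_P^{-j}\epsilon_2$ by $c^{2j-1}$. Hence it multiplies $\delta(D,t)$ by $c^{(\ord_PD)^2}$. This justifies the remark after~\eqref{E:defCG}.

\section{Comparison in arbitrary genus}\label{S:com}

We keep $E$, $e$ and $t$ as in Section~\ref{S:theta}. Let $\iota\colon C\to J$ be an Abel--Jacobi map. In case (P), we use $\iota^*$ to identify the complementary subspaces for $J$ and for $C$. Let $\mu_\cN$ be the canonical metric with $\mu_\cN(e)=0$.

\begin{thm}\label{T:iso}
For every $D\in\Div^0(C)$ we have
\[
\mu_\cN(e_{D,t})=-h_t(D,D).
\]
\end{thm}

\subsection{Proof of the comparison}
Put $\phi=\phi_{\cO(-\Theta)}$. Then $\phi$ is inverse to $\iota^*\colon J^\vee\to J$ by~\cite[\S6]{Mil86}. So we may take $\cU=(\iota\times\phi)^*\cP$ as the universal bundle, and it carries a metric $\mu$. By~\eqref{E:class} we have $\cN\simeq(\id,\phi)^*\cP^{-1}$, $\phi_\cN=-2\phi$ and $c_\cN=0$. Since $R$ is torsion-free, Lemma~\ref{L:P} gives
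\begin{equation}\label{E:N}
\overline{\cN}=-\langle x,\phi x\rangle,\qquad\text{and hence}\qquad[n]^*\overline{\cN}=n^2\,\overline{\cN}.
\end{equation}
Let $\beta$ be the function attached to $\phi$ in Lemma~\ref{L:P}(3). We write $q(D):=\mu_\cN(e_{D,t})$, so that $q(0)=0$.

\begin{lem}\label{L:second}
For $D,G\in\Div^0(C)$ we have
\begin{align}
q(D+G)-q(D)-q(G)&=-h_t(D,G)-h_t(G,D),\label{E:second}\\
\beta([D],[G])&=h_t(G,D)-h_t(D,G).\label{E:beta}
\end{align}
\end{lem}

\begin{proof}
Fix $G=\sum n_PP$ and put $b=[G]$. Define $\cU_G=\bigotimes_P(\cU|_{\{P\}\times J})^{\otimes n_P}$, and use the same notation for divisors of any degree. By Lemma~\ref{L:P}(1), the class of $\cU_G$ in $\Pich(J)$ is $\langle b,\phi x\rangle$. So \eqref{E:N} and Lemma~\ref{L:P}(3) give
\begin{equation}\label{E:transl}
\tau_b^*\overline{\cN}-\overline{\cN}=-\langle x,\phi b\rangle-\langle b,\phi x\rangle=-2\,\overline{\cU_G}-\beta(x,b).
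\end{equation}

We now construct an isomorphism between the underlying bundles. Let $\pi\colon C\times J\to J$ be the projection. For divisors $G'\le N$, the filtration by pole order gives
\[
\det\pi_*\bigl((E(N)/E(G'))\otimes\cU\bigr)\simeq\det H^0(E(N)/E(G'))\otimes\cU_{N-G'}^{\otimes2},
\]
and $\vol_t(N/G')$ trivialises the first factor on the right. Choose $N\ge0,G$, and apply this to $G'=0$ and to $G'=G$. Passing through $\cD(E(N)\otimes\cU)$, we obtain an isomorphism of line bundles on $J$,
\[
r\colon\cN\otimes\cU_G^{\otimes-2}\longrightarrow\cD(E(G)\otimes\cU)=\tau_b^*\cN .
\]
At the point $a=[D]$, identify $\cU|_{C\times\{a\}}$ with $\cO(D)$, and let
\[
w_D=\bigotimes_P\bigl(z_P^{-\ord_PD}\bigr)^{\otimes n_P}\in(\cU_G)_a.
\]
Multiplication by $z_P^{-\ord_PD}$ at each $P$ carries the basis that defines $\vol_t(N/G')$ to the one that defines $\vol_t((D+N)/(D+G'))$. Therefore
\begin{equation}\label{E:r}
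r(e_{D,t}\otimes w_D^{-2})=\pm\rho_{D,D+G}(e_{D,t})=\pm e_{D+G,t}.
\end{equation}

Next choose $f$ as in~\eqref{E:ht}. As a rational section of $\cO(D)$, it has divisor $D+\dv f$. Its value at $P\in\supp(G)$ is $(f/z_P^{\ord_Pf})(P)$ times the frame $z_P^{-\ord_PD}$. Proposition~\ref{P:curve} and~\eqref{E:ht} thus show that $\mu(w_D)=h_t(D,G)$.

By~\eqref{E:transl} and~\eqref{E:r}, there is a constant $c(G)$ such that
\[
q(D+G)-q(D)=-2h_t(D,G)-\beta([D],[G])+c(G)\qquad\text{for all }D.
\]
Taking $D=0$ shows that $c(G)=q(G)$. So for all $D$ and $G$ we have
\[
q(D+G)-q(D)-q(G)=-2h_t(D,G)-\beta([D],[G]).
\]
The left side is symmetric in $D$ and $G$, and $\beta$ is antisymmetric. The symmetric part of this equation is~\eqref{E:second}, and the antisymmetric part is~\eqref{E:beta}.
\end{proof}

\begin{lem}\label{L:even}
For all $P,Q\in C$ we have $q(P-Q)=q(Q-P)$.
\end{lem}

\begin{proof}
Let $S=C\times C$, with projections $p_1,p_2$ and diagonal $\Delta$. Let $\psi\colon S\to J$ send $(P,Q)$ to $[P-Q]$. Let $\Gamma_i\subset C\times S$ be the graph of $p_i$, so that $\psi^*\cN=\cD(E(\Gamma_1-\Gamma_2))$. The cokernels of the inclusions
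\[
E\supset E(-\Gamma_2)\subset E(\Gamma_1-\Gamma_2)
\]
are bundles of rank~$2$ on $\Gamma_2\simeq S$ and $\Gamma_1\simeq S$. Their determinants are $p_2^*\Omega_C$ and $p_1^*\Omega_C^{-1}(-2\Delta)$. Trivialising $\cD(E)$ by $e$, we get an isomorphism
\[
\cK:=p_1^*\Omega_C\otimes p_2^*\Omega_C\otimes\cO(2\Delta)\xrightarrow{\ \sim\ }\psi^*\cN.
\]
For $P\neq Q$ it sends $dz_P\otimes dz_Q$ to $\pm e_{P-Q,t}$. Use it to metrise $\cK$.

Let $\kappa$ exchange the factors of $S$. Since $\psi\circ\kappa=[-1]\circ\psi$, equation~\eqref{E:N} gives $\kappa^*\overline{\cK}=\overline{\cK}$. So the natural isomorphism $\kappa^*\cK\simeq\cK$ changes the metric by a constant. In other words, $q(P-Q)-q(Q-P)$ is the same for all pairs $P\ne Q$. Exchanging $P$ and $Q$ shows that it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:iso}]
By~\eqref{E:second}, the function $\varepsilon(D)=q(D)+h_t(D,D)$ is a homomorphism $\Div^0(C)\to R$. By Lemma~\ref{L:even},
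\[
\varepsilon(P-Q)=\varepsilon(Q-P)=-\varepsilon(P-Q).
\]
The divisors $P-Q$ generate $\Div^0(C)$, so $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $[D]\notin\supp(X)$, then Theorem~\ref{T:iso} gives
\[
\lambda_X([D])=-\mu_\cN\bigl(\delta(D,t)\,e_{D,t}\bigr)=h_t(D,D)-\chi(\delta(D,t)).\qedhere
\]
\end{proof}

\begin{rem}
In~\cite[\S4.5]{BKM} it is expected that $p$-adic N\'eron functions commute with translation, up to constants, for all divisors. This fails without isotropy, which is why $\beta$ appears in our proof. Indeed, the canonical metric on $\tau_b^*\cN$ has class $\overline{\cN}-2\langle x,\phi b\rangle=\tau_b^*\overline{\cN}-\beta(x,b)$. By~\eqref{E:beta}, the function $\lambda_{\tau_b^*X}-\lambda_X\circ\tau_b$ is constant for all $b$ if and only if $h$ is symmetric.
\end{rem}

\subsection{Points on the theta divisor}
Let $a=[D]$ be any point of $J$, and let $m=\dim H^0(E(D))$. We recall the description of the tangent cone of $X$, due to Kempf~\cite{Kem73} for line bundles. Near $a$, the cohomology of $E\otimes\cU$ is computed by an $m\times m$ matrix that vanishes at $a$. Let $\xi\in T_aJ=H^1(\cO_C)=H^0(\Omega_C)^\vee$. The derivative of the matrix along $\xi$ is the connecting map of the corresponding first order deformation. Up to sign, this is the cup product
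\[
\xi\cup\colon H^0(E(D))\to H^1(E(D))=H^0(E(-D))^\vee,\qquad s\mapsto\bigl(s'\mapsto\xi(s\wedge s')\bigr).
\]
So $\theta$ vanishes to order at least $m$ at $a$, and its term of degree $m$ is
\[
\theta_a(\xi)=\pm\det(\xi\cup)\in\cD(E(D))=\cN_a.
\]

Suppose that $\theta_a(\xi)\ne0$. If $E$ is a sum of two line bundles of degree $g-1$, this holds for general $\xi$ by Riemann's singularity theorem. Take an analytic arc $\zeta\mapsto a(\zeta)$ with $a(0)=a$ and $a'(0)=\xi$. The \emph{constant term} of $\lambda_X$ at $a$ in the direction $\xi$ is
\[
\lambda_X(a,\xi):=\lim_{\zeta\to0}\bigl(\lambda_X(a(\zeta))+m\chi(\zeta)\bigr).
\]
Off $X$ it is just $\lambda_X(a)$. By continuity of $\mu_\cN$, the limit exists and equals $-\mu_\cN(\theta_a(\xi))$. Theorem~\ref{T:iso} therefore gives the following.

\begin{cor}\label{C:ontheta}
If $a=[D]$ and $\theta_a(\xi)\neq0$, then
\[
\lambda_X(a,\xi)=h_t(D,D)-\chi\bigl(\theta_a(\xi)/e_{D,t}\bigr).
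\]
\end{cor}

\section{Explicit formulas}\label{S:expl}

\subsection{Curves without a base point}
Let $H^0(E)=0$, as in Lemma~\ref{L:exist}. Take $e=\theta(0)$, which means $\lambda_X(0)=0$. Write $D=D^+-D^-$ with $D^\pm$ effective and disjoint. Then $H^1(E(D^+))=0$, and the cohomology of $E(D)$ is computed by the map
\[
H^0(E(D^+)/E)\simeq H^0(E(D^+))\longrightarrow H^0(E/E(-D^-)).
\]
It sends principal parts along $D^+$ to the jets along $D^-$ of the unique section with those principal parts. Taking $N=D^+$ in the definition of $\rho_{0,D}$, we see that $\pm\delta(D,t)$ is the determinant of this map with respect to $\vol_t$ on both sides. For reduced $D^\pm$, the blocks of this matrix are values of the Szeg\H{o} kernel of $E$.

\subsection{Pointed curves}\label{subsec:pointed}
Fix $P_0\in C$ and a tangent vector $t_{P_0}$, and write $z=z_{P_0}$. Let
\[
E=\cO((g-1)P_0)\oplus\Omega_C(-(g-1)P_0).
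\]
Then $X=\Theta+[-1]^*\Theta$, where $\Theta$ is the theta divisor with respect to $P_0$.

Call a function or differential \emph{monic} if its expansion at $P_0$ begins with $z^n$ or $z^ndz$ for some $n$. A finite-dimensional space of functions or of differentials has a \emph{monic basis}, that is, a basis of monic elements with distinct orders. Its wedge is unique up to sign. The spaces $H^0(E(D))$ and $H^1(E(D))^\vee=H^0(E(-D))$ are direct sums of such spaces. So monic bases define a generator $\mon_D$ of $\cD(E(D))$ for every divisor $D$. We take $e=\mon_0$.

Let $B=\sum n_jP_j$ be effective of degree $d$, with distinct $P_j\ne P_0$. For a function $f$ regular along $B$, let $f|_B\in\Kb^d$ list the first $n_j$ Taylor coefficients of $f$ in $z_{P_j}$, for all $j$. For a differential $\omega$, define $\omega|_B$ in the same way from $\omega/dz_{P_j}$.

\begin{lem}\label{L:monic}
Let $D=B-dP_0$, and suppose that $H^0(E(D))=H^0(E(-dP_0))$. Then the sequence
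\[
0\to H^0(E(-D))\to H^0(E(dP_0))\xrightarrow{(f,\omega)\mapsto(f|_B,\,\omega|_B)}\Kb^{2d}\to0
\]
is exact. Complete a monic basis of the first space to a basis of the second whose wedge is that of a monic basis. Let $V$ be the determinant of the images of the $2d$ added vectors. Then $\mon_D=\pm Ve_{D,t}$.
\end{lem}

\begin{proof}
We first show that $\rho_{0,-dP_0}(\mon_0)=\pm\mon_{-dP_0}$. Use the frame $z^{1-g}$, $z^{g-1}dz$ of $E$ at $P_0$. Then $\rho_{0,-dP_0}$ is composed of steps $\cA(-P_0)\subset\cA$ in one of the two summands, where the quotient is trivialised by a monomial $z^n$ or $z^ndz$. At each step exactly one of two things happens. Either $H^0(\cA)$ has one more monic basis element than $H^0(\cA(-P_0))$, and this element maps to the monomial. Or $H^1(\cA(-P_0))^\vee$ has one more than $H^1(\cA)^\vee$, and its product with the monomial has residue~$1$. In both cases the monic generators correspond up to sign.

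By the hypothesis, we have an exact sequence
\[
0\to H^0(E(D)/E(-dP_0))\to H^1(E(-dP_0))\to H^1(E(D))\to0.
\]
Use the frame $1$, $dz_{P_j}$ at $P_j$. Under the residue pairing, the dual of this sequence is the one in the statement, and the standard basis of $\Kb^{2d}$ has wedge $\pm\vol_t^{-1}$. Hence $\mon_{-dP_0}=\pm V^{-1}\mon_D\otimes\vol_t$. It follows that $e_{D,t}=\pm\mon_{-dP_0}\otimes\vol_t^{-1}=\pm V^{-1}\mon_D$.
\end{proof}

\begin{cor}\label{C:pointed}
Let $\omega_1,\dots,\omega_g$ and $f_1,\dots,f_g$ be monic bases of $H^0(\Omega_C)$ and $H^0(\cO((2g-1)P_0))$. Let $a\in J\setminus\supp(X)$, and write $a=[B-gP_0]$ with $B$ effective. Then
\[
\lambda_X(a)=h_t(B-gP_0,B-gP_0)-\chi\bigl(\det(\omega_i|_B)\cdot\det(f_i|_B)\bigr).
\]
\end{cor}

\begin{proof}
Since $a\notin\supp(\Theta)$, the point $P_0$ does not occur in $B$. For $D=B-gP_0$, the bundle $E(D)$ has no cohomology, so $\mon_D=\theta(a)$. Moreover,
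\[
H^0(E(gP_0))=H^0(\cO((2g-1)P_0))\oplus H^0(\Omega_C).
\]
Lemma~\ref{L:monic} with $d=g$ gives $\delta(D,t)=\pm\det(\omega_i|_B)\det(f_i|_B)$. Now apply Theorem~\ref{T:iso}.
\end{proof}

\subsection{Hyperelliptic curves}
Let $C\colon y^2=b(x)$, with $b\in F[x]$ monic and separable of degree $2g+1$. Put $\omega=dx/2y$. Let $t$ be dual to $\omega$ at affine points and to $x^{g-1}\omega$ at $\infty$. We use \S\ref{subsec:pointed} with $P_0=\infty$, so that $X=2\Theta$. One may take $z=-x^g/y$, which shows that all $x^i$ and $x^i\omega$ are monic.

Every $a\in J$ has a unique reduced representative $D_a=B-d\infty$, where $B=\sum n_jP_j$ has degree $d\le g$. Here the points $P_j=(x_j,y_j)$ have distinct $x_j$, and $n_j=1$ if $y_j=0$. Put
\[
V(a):=\prod_{i<j}(x_i-x_j)^{2n_in_j}\prod_{n_j>1}(2y_j)^{n_j(n_j-1)}.
\]
If the Mumford polynomial $u=\prod(x-x_j)^{n_j}$ is separable, this is its discriminant. Define $\xi_d\in H^0(\Omega_C)^\vee$ by $\xi_d(x^i\omega)=1$ for $i=\lfloor(g+d-1)/2\rfloor$, and $\xi_d(x^i\omega)=0$ for the other $i<g$.

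Let $\sigma$ be the hyperelliptic sigma function of $C$, for an embedding $F\subset\C$, in the coordinates $u_i=\int x^{i-1}\omega$. It is an analytic equation for $\Theta$. With the usual normalisation, its Taylor series begins with $\pm\det(u_{i+j-1})_{1\le i,j\le\lfloor(g+1)/2\rfloor}$; see~\cite{BEL97}. The second division polynomial~\cite{Uch11} is $\phi_2=(\sigma\circ[2])/\sigma^4$.

\begin{cor}\label{C:hyp}
Normalise $\lambda_X$ by $\lambda_X\circ[2]-4\lambda_X=-\chi\circ\phi_2^2$. Then, for every $a\in J$,
\[
\lambda_X(a,\xi_d)=h_t(D_a,D_a)-\chi(V(a)).
\]
If $d=g$, the left side is $\lambda_X(a)$. For every affine point $P$ we have
\[
\lambda_X([P-\infty],\xi_1)=h_t(P-\infty,P-\infty).
\]
\end{cor}

\begin{proof}
We first use the rigidification $e=\mon_0$. Write $D=D_a$ and $k=\lfloor(g+1-d)/2\rfloor$. The space $H^0(E(d\infty))$ consists of the pairs $(r_1(x),r_2(x)\omega)$, where $r_1,r_2$ are polynomials of degree less than $k+d$. Since $D$ is reduced, such a pair lies in $H^0(E(-D))$ exactly when $u$ divides $r_1$ and $r_2$. So $H^0(E(-D))$, and hence $H^0(E(D))$, has dimension $2k$. It follows that $H^0(E(D))=H^0(E(-d\infty))$, the space of pairs of degree less than $k$.

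Apply Lemma~\ref{L:monic} to the monic basis $x^iu$, $x^iu\,\omega$ with $i<k$, completed by $x^i$, $x^i\omega$ with $i<d$. At $P_j$ we have $x=x_j+2y_jz_{P_j}+\cdots$ and $\omega=(1+\cdots)\,dz_{P_j}$. So each of the two blocks has the confluent Vandermonde determinant
\[
\pm\prod_{i<j}(x_i-x_j)^{n_in_j}\prod_{n_j>1}(2y_j)^{n_j(n_j-1)/2}.
\]
Hence $\mon_D=\pm V(a)\,e_{D,t}$. Computing the cup product in monic bases gives
\begin{equation}\label{E:Hankel}
\theta_a(\xi)=\pm\det\bigl(\xi(x^{i+j}u\,\omega)\bigr)_{0\le i,j<k}^2\cdot\mon_D.
\end{equation}
For $\xi=\xi_d$, the entries are $0$ if $i+j<k-1$ and $1$ if $i+j=k-1$. So $\theta_a(\xi_d)=\pm\mon_D$, and the formula follows from Corollary~\ref{C:ontheta}.

It remains to check the normalisation. Let $\kappa\colon[2]^*\cN\to\cN^{\otimes4}$ be the isomorphism sending $e$ to $e^{\otimes4}$. It is an isometry by~\eqref{E:N}. So $f=\kappa([2]^*\theta)/\theta^4$ satisfies $\lambda_X\circ[2]-4\lambda_X=-\chi\circ f$, and $f$ has the same divisor as $\phi_2^2$. Let $\vartheta$ be the quotient of $\theta$ by a local frame extending $e$. Then $f\vartheta^4/(\vartheta\circ[2])$ has value $1$ at the origin. Both $\vartheta$ and $\sigma^2$ are local equations for $X$. By~\eqref{E:Hankel} with $a=0$, the unit $\vartheta/\sigma^2$ has value $\pm1$ at the origin. Therefore $f=\pm\phi_2^2$.
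\end{proof}

\subsection{Fixed sections of the tangent bundle}
We now determine when the determinant can be omitted. For $g=1$, let $\omega$ be a nonzero holomorphic differential and put $G=0$. For $g=2$, write $C\colon y^2=b(x)$ with $\deg b\in\{5,6\}$, put $\omega=dx/2y$, and let $G$ be a point at infinity. In both cases let $E=\cO(G)\oplus\Omega_C(-G)$. Then $s_1=(1,0)$ and $s_2=(0,\omega)$ form a basis of $H^0(E)=H^1(E)^\vee$. Let $e$ be the resulting generator of $\cD(E)$.

\begin{cor}\label{C:low}
Let $g\le2$ and let $a\in J\setminus\supp(X)$. Then $a=[P-Q]$ for points $P\ne Q$ at which $\omega$ does not vanish. If $t_P$ and $t_Q$ are dual to $\omega$, then
\[
\lambda_X(a)=h_t(P-Q,P-Q).
\]
\end{cor}

\begin{proof}
Every point of $J$ has the form $[P-Q]$. We have $s_1\wedge s_2=\omega$. If $\omega$ vanishes at $Q$, then $H^0(E(-Q))\neq0$, so $[P-Q]$ lies on $X$. Since $X$ is symmetric and contains $0$, the first claim follows.

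Use $s_1,s_2$ as the frame at $P$ and at $Q$. The map $H^0(E)\to H^0(E/E(-Q))$ has determinant~$1$, so $H^0(E(-Q))=0$ and $H^1(E(-Q))=H^1(E)$. The connecting map
\[
H^0(E(P-Q)/E(-Q))\to H^1(E(-Q))=H^0(E)^\vee
\]
has matrix $\pm(\operatorname{Res}_Pz_P^{-1}s_i\wedge s_j)_{i,j}$, whose determinant is $\pm1$. Hence $\delta(P-Q,t)=\pm1$, and Theorem~\ref{T:iso} applies.
\end{proof}

If $b$ is monic of degree $5$, then $e=\pm\mon_0$. By the proof of Corollary~\ref{C:hyp}, we recover~\cite[Theorem~1.1]{BKM} with the same normalisation. In higher genus there is no such formula.

\begin{prop}\label{P:sharp}
Let $g\ge3$ and $\chi\ne0$, and let $Z$ be an effective divisor on $J$. Fix a divisor $D_0$ and nonzero integers $n_1,\dots,n_r$ such that $D=D_0+\sum n_iP_i$ has degree $0$ and the map $C^r\to J$, $(P_i)\mapsto[D]$, is surjective. Then there is no section $t$ of the tangent bundle for which $h_t(D,D)-\lambda_Z([D])$ is constant on a dense Zariski open subset of $C^r$.
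\end{prop}

\begin{proof}
Suppose that it is constant on $U$. Since $r\ge g\geq3$, we may assume that $n_1n_2>0$. Choose general points $P_1',P_2,P_2',P_3,\dots,P_r$. For all but finitely many $P_1$, the four tuples with first entry $P_1$ or $P_1'$ and second entry $P_2$ or $P_2'$ lie in $U$. The alternating sums of $h_t(D,D)$ and of $\lambda_Z([D])$ over these tuples are then equal. By~\eqref{E:beta}, the first sum is
\[
n_1n_2\bigl(2h(P_2-P_2',P_1-P_1')+\beta([P_2-P_2'],[P_1-P_1'])\bigr).
\]
Let $P_1$ tend to $P_2$, and put $\zeta=z_{P_2}(P_1)$. By Proposition~\ref{P:curve}, this expression is $2n_1n_2\chi(\zeta)$ plus a convergent term.

In the second sum, only the tuple $(P_1,P_2,\dots)$ can approach the preimage of $Z$, because the fixed points are general. Since $Z$ is effective, that sum is $-m\chi(\zeta)$ plus a convergent term, with $m\ge0$. As $2n_1n_2+m>0$, we conclude that $\chi(\zeta)$ converges as $\zeta\to0$. But then $\chi(c)=\lim(\chi(c\zeta)-\chi(\zeta))=0$ for all $c\in K^\times$, a contradiction.
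\end{proof}

\section{Comparison on abelian varieties}\label{S:AV}

Let $A/K$ be a nonzero abelian variety and let $Z$ be any divisor on $A$. Adding $\dv f$ to $Z$ changes $\lambda_Z$ by $-\chi\circ f$, so we may assume that $0\notin\supp(Z)$.

Let $\gamma\colon C\to A$ be a morphism such that the differences $\gamma(P)-\gamma(Q)$ generate $A$. Such a curve always exists~\cite[\S10]{Mil86}. The induced map $J\to A$ is surjective, so $\gamma^*$ is injective on $H^1(A,\cO_A)$. In case (P), it follows that $\gamma^*W$ contains no nonzero holomorphic class. We may therefore choose a complementary subspace $W_C\supset\gamma^*W$.

For $a\in A$, let $\sigma_a(x)=a-x$. A \emph{chain to $a$} is a sequence of pairs $(P_k,Q_k)_{1\le k\le n}$ of points of $C$ such that the partial sums
\[
a_k=\sum_{j\le k}\bigl(\gamma(P_j)-\gamma(Q_j)\bigr)\qquad(0\le k\le n)
\]
avoid the supports of $Z$ and $\sigma_a^*Z$, and $a_n=a$. Let $\gamma_k$ be the translate of $\gamma$ with $\gamma_k(Q_k)=a_{k-1}$. Then $\gamma_k(P_k)=a_k$.

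\begin{thm}\label{T:AV}
Every $a\in A\setminus\supp(Z)$ admits a chain. For any chain to $a$ we have
\[
\lambda_Z(a)-\lambda_Z(0)=\frac12\sum_{k=1}^nh\bigl(\gamma_k^*(\sigma_a^*Z-Z),\,P_k-Q_k\bigr).
\]
\end{thm}

In cases (R) and (U), this reflection formula is a formal consequence of N\'eron's theory. In case (P), N\'eron functions need not commute with translation, but the defect cancels.

\begin{proof}
Let $U$ be the complement of the supports of $Z$ and $\sigma_a^*Z$. It contains $0$ and $a$. Choose $m$ such that every point of $A$ is a sum of $m$ differences $\gamma(P)-\gamma(Q)$. The sequences of $m$ steps that start at $0$ and stay in $U$ form an open subset of $C^{2m}$. It is nonempty, as we may take $P_k=Q_k$. So their endpoints contain a dense open subset of $A$. The same holds for sequences that start at $a$. Choose a common endpoint, and follow the first sequence by the reverse of the second. This gives a chain to $a$.

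Let $\cL=\cO(Z)$, with canonical rational section $s$, and write $\phi=\phi_\cL$ and $c=c_\cL$. The bundle $\cL\otimes\sigma_a^*\cL^{-1}$ is algebraically equivalent to zero; let $y\in A^\vee$ be its class. It has a metric $\mu_1$ induced by $\mu_\cL$, and a metric $\mu_2$ induced by $\cP$. By Lemma~\ref{L:P},
\begin{align*}
2\overline{\cL}-2\sigma_a^*\overline{\cL}&=\langle x,\phi x+c\rangle-\langle a-x,\phi a-\phi x+c\rangle\\
&=\langle x,\phi a+2c\rangle+\langle a,\phi x\rangle\\
&=\langle x,2\phi a+2c\rangle+\beta(a,x).
\end{align*}
Comparing the underlying bundles gives $2\phi a+2c=2y$. So $2(\mu_1-\mu_2)$ equals $\beta(a,\cdot)$ up to a constant. Since $\beta(a,0)=\beta(a,a)=0$, the function $\mu_1-\mu_2$ takes the same value at $0$ and at $a$.

The section $s'=s/\sigma_a^*s$ has divisor $Z-\sigma_a^*Z$, and $\mu_1(s'(x))=\lambda_Z(a-x)-\lambda_Z(x)$. Therefore
\begin{align*}
2\lambda_Z(0)-2\lambda_Z(a)&=\mu_1(s'(a))-\mu_1(s'(0))\\
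&=\sum_{k=1}^n\bigl(\mu_2(s'(a_k))-\mu_2(s'(a_{k-1}))\bigr).
\end{align*}
Translations act trivially on $\hdr(A)$, so Proposition~\ref{P:curve} applies to $\gamma_k$. It shows that the $k$-th summand is $h(\gamma_k^*(Z-\sigma_a^*Z),P_k-Q_k)$, which proves the formula.
\end{proof}

\end{document}
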